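\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\decision}[3]{\par\medskip\noindent\textsc{#1}\\
\textbf{Instance:} #2\\ \textbf{Question:} #3\par\medskip}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{Complexity of Kempe Equivalence on Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Kempe change swaps two colours on one component of the subgraph that they induce. We show that it is \PSPACE-complete to decide whether two 4-colourings of a planar graph are connected by Kempe changes, even on triangulations of bounded bandwidth. This completes the classification of the planar problem by number of colours. We also show that for every fixed $k\geq3$ it is \PSPACE-complete to decide whether \emph{all} $k$-colourings of a graph are connected by Kempe changes, which settles a problem raised by van den Heuvel. This holds on graphs of bounded bandwidth, which for $k=3$ can be taken to be planar. Both results rest on a version of van der Zanden's bounded-bandwidth reduction to constraint logic that keeps track of every component of the reconfiguration graph.
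\end{abstract}

\section{Introduction}

Kempe changes were introduced in 1879, in an attempt to prove the four colour theorem \cite{kempe}. Two colourings are \emph{Kempe equivalent} if a sequence of such changes turns one into the other. We study \textsc{Kempe Reachability}, which asks whether two given $k$-colourings are equivalent, and \textsc{Kempe Connectivity}, which asks whether all $k$-colourings of a given graph are. The second is the question of whether the Wang--Swendsen--Koteck\'y dynamics \cite{wsk} is ergodic on that graph at zero temperature.

Van den Heuvel's survey \cite{heuvel} raises the complexity of both problems. Bonamy et al.\ \cite{bonamy} proved \textsc{Kempe Reachability} \PSPACE-complete for every $k\geq3$, and for $k=3$ even on planar graphs. Hoang \cite{hoang} recently proved it \PSPACE-complete on line graphs of $k$-regular graphs. \textsc{Kempe Connectivity} is polynomial on chordal graphs, bipartite graphs and cographs \cite{bonamy}, but to our knowledge its general complexity has remained open. We show that it is \PSPACE-complete for every $k\geq3$.

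On planar graphs, all $k$-colourings are equivalent when $k\geq5$ \cite{meyniel,lvm}. This leaves Kempe's own setting of four colours. All 4-colourings of a planar graph are equivalent if the graph is 3-colourable \cite{fisk,mohar} or 4-critical \cite{feghali}, and we know of no earlier hardness result. The usual ways of controlling an extra colour fail here. A universal vertex destroys planarity. A rigid palette, in which every two colours induce a connected subgraph, has at least $3n-6$ edges on $n$ vertices, so each of its faces exposes only three vertices. We show that the problem is nevertheless \PSPACE-complete, by building a palette whose two-coloured subgraphs stay connected through the moving parts of the reduction.

Our starting point is an idea of van der Zanden \cite{zanden}. He encodes a word that is rewritten locally \cite{wrochna} as a sequence of constant-size layers of Nondeterministic Constraint Logic \cite{hd}, and removes the crossings layer by layer. Local replacements then give instances that are both planar and of bounded bandwidth. We need two further properties: all components of the reconfiguration graph must be accounted for, and all faces must be short. We therefore redo this reduction. For the first property we borrow the clocked machine and the transition variables of Gopalan et al.\ \cite{gkmp}. Simulating colour lists by neighbours of fixed colour is a technique of Bonsma and Cereceda \cite{bc}.

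Table~\ref{tab:results} gives an overview. All the new hardness results hold on graphs of bounded bandwidth.

\begin{table}[h]
\centering\small
\caption{Complexity of Kempe equivalence. Here ``hard'' means \PSPACE-complete.}
\label{tab:results}
\begin{tabular}{|ll|c|c|c|}
\hline
 & & $k=3$ & $k=4$ & $k\geq5$\\
\hline
\textsc{Reachability} & general & hard \cite{bonamy} & hard \cite{bonamy} & hard \cite{bonamy}\\
 & planar & hard \cite{bonamy} & \textbf{hard} (Thm.~\ref{thm:four}) & trivial \cite{meyniel,lvm}\\
\hline
\textsc{Connectivity} & general & \textbf{hard} (Thm.~\ref{thm:three}) & \textbf{hard} (Thm.~\ref{thm:more}) & \textbf{hard} (Thm.~\ref{thm:more})\\
 & planar & \textbf{hard} (Thm.~\ref{thm:three}) & open & trivial \cite{meyniel,lvm}\\
\hline
\end{tabular}
\end{table}

\section{Preliminaries}

\subsection{Kempe Changes}

\begin{definition}[Kempe Change]
A \emph{$k$-colouring} gives each vertex a colour from $\{1,\ldots,k\}$ so that adjacent vertices differ. An \emph{$\{a,b\}$-chain} is a component of the subgraph induced by colours $a$ and $b$. A \emph{Kempe change} swaps $a$ and $b$ on one such chain. The equivalence classes of colourings under Kempe changes are the \emph{Kempe classes}.
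\end{definition}

For fixed $k$ we consider the following problems.

\decision{Kempe Reachability}{A graph and two of its $k$-colourings.}{Are the colourings in the same Kempe class?}

\decision{Kempe Connectivity}{A graph.}{Are all of its $k$-colourings in the same Kempe class?}

Both are in \PSPACE\ by Savitch's theorem, so we only prove hardness. We use three elementary facts.

\begin{description}
\item[(K1)] If two colourings agree except on vertices whose colour is in $\{a,b\}$ in both, then they differ on a union of $\{a,b\}$-chains and so are equivalent. In particular, permuting the colours preserves the Kempe class.
\item[(K2)] Changing one $\{a,b\}$-chain has the same effect as changing all the other $\{a,b\}$-chains and then transposing $a$ and $b$ everywhere.
\item[(K3)] If a 3-colouring uses all three colours and is unique up to permutation, then it has only one chain for each pair of colours. Otherwise a Kempe change would contradict uniqueness.
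\end{description}

\subsection{Constraint Logic}

\begin{definition}[Constraint Graph]
A \emph{constraint graph} $K$ is a loopless multigraph in which each vertex carries a monotone Boolean function of its incident edges. An edge counts as true at the vertex towards which it points. An orientation is \emph{legal} if all the functions are true. The graph $R(K)$ has the legal orientations as vertices, and two are adjacent if they differ on one edge.
\end{definition}

An \emph{OR vertex} has degree two or three, and its function is the disjunction of its edges. An \emph{AND vertex} has degree three and function $m\vee(e\wedge e')$, where $m$ is its \emph{main edge}. These are the vertex types of \cite{hd}, except that we allow degree two and an edge need not have the same weight at both ends.

\begin{definition}[Contraction]
A \emph{contraction} of a graph $A$ onto a graph $B$ is a map $V(A)\to V(B)$ whose fibres are non-empty and connected, such that two distinct vertices of $B$ are adjacent exactly when an edge of $A$ joins their fibres.
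\end{definition}

Contractions compose, induce a bijection between components, and do not increase distances. For each contraction below, the proof also finds an element of any given fibre in polynomial time.

Suppose that the function of a vertex $v$ is computed by an acyclic circuit of monotone gates, where a gate may have several output wires. To \emph{replace $v$ by the circuit}, make each gate a vertex and each wire an edge, with the edges at $v$ as input wires. A wire is \emph{on} if it points forwards. The constraint of a gate is that an output wire may be on only if the gate is true on its input wires. The final gate has no output wire and is required to be true.

\begin{lemma}\label{lem:circuit}
If $K'$ arises from $K$ by replacing a vertex $v$ by a circuit, then forgetting the new edges is a contraction of $R(K')$ onto $R(K)$.
\end{lemma}

\begin{proof}
Fix an orientation of the old edges. In a legal extension, only wires whose value in the circuit is true can be on. Hence the old orientation is legal. Conversely, if it is legal, then turning on exactly the true wires is a legal extension. Every legal extension reaches this one by turning on wires in topological order.

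If two legal orientations of $K$ differ on one edge, take an extension of one in which that edge does not point towards $v$. By monotonicity, it extends the other as well.
\end{proof}

Subdividing an edge by an OR vertex is a special case, in which an identity gate is put in front of $v$. Binary AND gates and splitters (one input, two outputs) become AND vertices. Binary OR gates, including a final one, become OR vertices.

\subsection{Graph Parameters}

\begin{definition}[Bandwidth]
A graph has \emph{bandwidth} at most $b$ if its vertices can be numbered by distinct integers so that adjacent vertices differ by at most $b$.
\end{definition}

Throughout, \emph{bounded} means bounded by a constant independent of the instance. A graph $G'$ is \emph{local} to $G$ if some map $V(G')\to V(G)$ has bounded fibres and sends adjacent vertices to vertices at bounded distance. If $G$ has bounded bandwidth then so does $G'$, as we see by listing the fibres in the order of their images.

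\section{Connectivity of Constraint Logic}

We first prove the form of the bounded-bandwidth theorem of \cite{zanden} that we need. Fix a deterministic Turing machine $M$ that decides a \PSPACE-complete language without leaving the cells of its input. Such a machine exists by padding.

\begin{theorem}\label{thm:ncl}
Given an input to $M$ of length $n\geq2$, one can construct in polynomial time a connected plane constraint graph $K$ and two legal orientations with the following properties. The graph consists of $O(n)$ AND and OR vertices, and has bounded bandwidth and faces of bounded length. If $M$ accepts, then $R(K)$ is connected. If $M$ rejects, then the two orientations lie in different components of $R(K)$.
\end{theorem}

\begin{proof}
Choose a constant $B$ such that $M$ halts in fewer than $B^n$ steps. We define a second deterministic machine with $n$ cells. Its alphabet and states depend only on $M$, but its transition function may vary from cell to cell. One track of its tape holds a configuration of $M$, and another holds an $n$-digit counter in base $B$.

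The head moves in every step, sweeping from cell $1$ to cell $n$ and back in \emph{rounds}. Each state carries a direction, which is reversed only at the ends of the tape. The step from cell $2$ to cell $1$ enters one of three states, which starts one of three kinds of round.
\begin{itemize}
\item A \emph{run round} simulates one step of $M$, unless $M$ has halted, and increments the counter. Its effect on a malformed first track is arbitrary. The next round is an accept round if an accepting state of $M$ was seen. Otherwise it is a reset round if the counter overflowed, and a run round if not.
\item A \emph{reset round} writes the initial configuration of $M$ on the given input and sets the counter to zero. It is followed by a run round.
\item An \emph{accept round} blanks the tape and is followed by an accept round.
\end{itemize}
Let $D$ be the undirected graph on \emph{all} triples of tape contents, head position and state, in which each triple is joined to its successor. Let $C_0$ and $C_1$ be the configurations after a complete reset round and a complete accept round, respectively.

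\begin{claim}
If $M$ accepts, then $D$ is connected. Otherwise $C_0$ and $C_1$ lie in different components.
\end{claim}

\begin{proof}
From any configuration the machine reaches the start of a round, and there are at most $B^n$ consecutive run rounds. So every configuration leads to $C_0$ or $C_1$. Moreover, $C_0$ leads to $C_1$ exactly when $M$ accepts. As $C_1$ leads back to itself, a configuration leads to $C_1$ if and only if its successor does. This property is therefore constant on components.
\end{proof}

Write a configuration as a word of $n$ \emph{letters}. A letter is a tape symbol with a mark, which is $L$ to the left of the head, $R$ to the right of it, and the current state at the head. A \emph{rule at $i$} is a rewriting $(\alpha,\beta)\to(\alpha',\beta')$ of cells $i,i+1$ that performs a step of the machine. We take a Boolean variable for each cell and letter, saying that the cell \emph{holds} the letter, and one for each rule at each position, saying that it is \emph{selected}. We impose these conditions:
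\begin{enumerate}
\item At most one rule involving a given cell is selected. If none is, the cell holds exactly one letter.
\item If $(\alpha,\beta)\to(\alpha',\beta')$ is selected at $i$, then cells $i$ and $i+1$ hold non-empty subsets of $\{\alpha,\alpha'\}$ and $\{\beta,\beta'\}$, respectively.
\item If no rule is selected at $i$, then any letters held by cells $i$ and $i+1$ have marks $(L,L)$, $(L,\text{state})$, $(\text{state},R)$ or $(R,R)$.
\item Cell $1$ holds no letter marked $R$, and cell $n$ holds no letter marked $L$.
\end{enumerate}
Two solutions are adjacent if they differ in one variable.

\begin{claim}
The graph of solutions contracts onto $D$.
\end{claim}

\begin{proof}
The solutions with no selected rule are exactly the configurations, and no two of them are adjacent. Suppose that a rule is selected at $i$. Then cell $i$ holds only letters marked by $L$ or a state. No rule is selected at $i-1$, so by (c) cell $i-1$ holds only letters marked $L$. By (b), no rule is selected at $i-2$. Continuing in this way, each cell before $i$ holds a single letter marked $L$. Symmetrically, each cell after $i+1$ holds a single letter marked $R$.

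The solution thus describes one step $C\to C'$ of the machine. Each step is described by the nine solutions allowed by (b), and these form a connected set. The only way to leave this set is to deselect the rule. That is possible exactly when the two cells hold just $(\alpha,\beta)$ or just $(\alpha',\beta')$, since a mixed pair has two heads or none. So the set is adjacent to $C$ and $C'$ and to nothing else. We map it to $C$, and each configuration to itself.
\end{proof}

Let \emph{block} $i$ consist of the variables for cell $i$ and for the rules at $i$. Every condition involves at most two consecutive blocks. For each assignment to two consecutive blocks that violates a condition on those blocks, write the clause that excludes this assignment. No clause contains opposite literals. Every literal occurs, because the all-true and all-false assignments violate (a).

Create a vertex for each literal and each clause. Join opposite literals by a \emph{variable edge}, and join each clause to its literals. The function of a clause is the disjunction of its edges. The function of a literal is $m\vee(e_1\wedge\dots\wedge e_r)$, where $m$ is its variable edge and $e_1,\ldots,e_r$ are its other edges.

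\begin{claim}
The graph of legal orientations contracts onto the graph of solutions.
\end{claim}

\begin{proof}
Call a literal true if its variable edge points towards it. Only edges from true literals can point towards a clause, so a legal orientation gives a solution. The fibre of a solution contains the orientation in which all edges between true literals and clauses point towards the clauses. Every member of the fibre reaches it by reversing these edges one at a time.

If two solutions differ in one variable, then each clause has a literal that is true in both. Satisfying the clauses through these literals leaves the variable edge free to reverse.
\end{proof}

It remains to make the graph planar with short faces. Let layer $i$ consist of the literals of block $i$ and the clauses on blocks $i,i+1$. The layers have bounded size, and every edge stays in a layer or joins consecutive layers. Place layer $i$ in general position in the square $(i-1,i)\times(0,1)$, and draw the edges straight. For each $i<n$, surround the first $i$ squares by a closed curve that meets the drawing only on the line $x=i$. Choose the curves to be disjoint.

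Put a vertex wherever an edge crosses another edge or a curve, and make the arcs of the curves into edges. Each curve meets at least two edges, so no loops arise. Name the edges at a new vertex $N,E,S,W$ in cyclic order. At a crossing of two edges, use the function $(N\vee S)\wedge(E\vee W)$. On a curve with arcs $N,S$, use $E\vee W$. The effect is that of subdividing edges and adding edges on which no constraint depends, so we again have a contraction. The graph is now connected and plane. The curves cut it into parts of bounded size, so its bandwidth and face lengths are bounded.

Finally, replace every vertex by a circuit of binary gates and splitters that ends in an OR gate. For literals and clauses the defining formulas give trees. On a curve we use
\[((N\wedge E)\vee E)\vee((S\wedge W)\vee W),\]
and at a crossing we use
\[(N\wedge E)\vee(E\wedge S)\vee(S\wedge W)\vee(W\wedge N).\]
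In the last circuit, splitters and AND gates alternate on an 8-cycle with the OR gates inside, in the four-quadrant pattern of Lichtenstein's crossover \cite{lichtenstein}. Each circuit is connected, has bounded size, uses all its inputs, and can be drawn in a disc with the inputs in their given cyclic order. Hence the graph stays connected and plane, with bounded bandwidth and face lengths. By Lemma~\ref{lem:circuit}, the resulting $R(K)$ contracts onto $D$. We take the two orientations from the fibres of $C_0$ and $C_1$.
\end{proof}

\section{Kempe Connectivity}

Let $K$ be the graph of Theorem~\ref{thm:ncl}. We turn it into a uniquely 3-colourable plane graph, the \emph{frame}, and then replace each vertex of the frame by a gadget with two states.

\subsection{The Frame}

We call the vertices of the frame \emph{nodes}, and designate some of its edges as \emph{links}. Replace each vertex of $K$ by a \emph{piece}, as follows.
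\begin{itemize}
\item An OR vertex of degree two becomes a path $ypy'$ of two links.
\item An AND vertex becomes an \emph{AND node} $p$ with links to nodes $z,y,y'$. An edge $yy'$ makes $pyy'$ a face.
\item An OR vertex of degree three becomes a triangular face of \emph{OR nodes} $p_1,p_2,p_3$. Each $p_i$ has a link to a node $y_i$, and an edge $y_ip_{i-1}$ makes $p_iy_ip_{i-1}$ a face. Indices are taken modulo $3$.
\end{itemize}
The triangular faces just listed are \emph{special}. All other faces, now and later, are \emph{ordinary}. The nodes $y,y',z,y_i$ are \emph{terminals}. There is one for each edge at the replaced vertex, and $z$ belongs to the main edge. Each edge of $K$ becomes a link between its two terminals.

Every node other than an AND or OR node is a \emph{wire node} and has exactly two links. Subdividing a link produces two links and a new wire node.

\begin{lemma}\label{lem:frame}
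By subdividing links between terminals and adding non-link edges in ordinary faces, one can obtain in polynomial time a simple 2-connected plane graph $\Gamma$ and a 3-colouring $\varphi$ such that:
\begin{enumerate}
\item $\varphi$ is the only 3-colouring of $\Gamma$ up to permutation;
\item every face contains all three colours, and for each colour $c$ the incidence graph between the faces and the nodes of colour $c$ is connected;
\item $\Gamma$ is local to $K$ and has faces of bounded length.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a spanning tree of $K$. Subdivide the link of each edge outside the tree by a node, called a \emph{connector}. Let $\Gamma_0$ be the graph without the connectors. It is connected, and apart from the special triangles it has one face. This face contains every node, and we regard it as the outer face. A terminal next to a connector is not a cut vertex of $\Gamma_0$, since it is a leaf or its only two edges lie on a triangle.

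While $\Gamma_0$ has a cut vertex $q$, take edges $qq'$ and $qq''$ that are consecutive around $q$ and lie in different blocks. The angle between them belongs to the outer face. Add the edge $q'q''$, drawn close to these two edges so that it cuts off a triangular face. This edge is new, and it crosses no connector edge because $q$ has none. Also, $q$ stays on the outer face, since it had at least two such angles. At the end, $\Gamma_0$ is a triangulated polygon, so it has a unique 3-colouring up to permutation.

Suppose that the two neighbours of a connector have the same colour, and let $y$ be one of them. Subdivide the link from $y$ to the connector, and join the new node to a neighbour of $y$ on the boundary of the polygon, cutting off a triangle. This adds an ear to the polygon, whose colour differs from that of $y$. After these additions the colour of every connector is forced, which proves (a).

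Property (b) holds for the polygon, whose outer face contains every node. Putting back a connector splits a face along a path on which all three colours occur. Both new faces contain this path, so (b) is preserved, as is 2-connectivity. Finally, we added at most two nodes for each edge of $K$, and every added edge lies within a face of $K$. These faces have bounded length, which gives (c).
\end{proof}

Each node has two \emph{states}, which specify the links that it \emph{claims}. A wire node claims exactly one of its two links. An AND node claims either $pz$ alone or both $py$ and $py'$. An OR node is \emph{active} and claims its link, or is \emph{inactive} and claims nothing.

A \emph{setting} chooses a state for each node. It is \emph{legal} if no link is claimed by both ends, and in each triple of OR nodes either one or two are active. Let $S$ be the graph of legal settings, where adjacent settings differ at one node.

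\begin{lemma}\label{lem:settings}
The graph $S$ contracts onto $R(K)$.
\end{lemma}

\begin{proof}
Say that a piece \emph{uses} an edge of $K$ if one of its non-terminal nodes claims the link to the terminal of that edge. The edges used by a piece satisfy the function of its vertex.

Each edge of $K$ corresponds to a path of wire nodes from one terminal to the other. Choose a reference node on this path, and orient the edge away from the side on which that node claims a link. If a piece uses the edge, then every node of the path claims the link on its far side, so the edge points towards the piece. The orientation is therefore legal, and switching one node reverses at most one edge.

Fix a legal orientation. In any setting of its fibre, the nodes from a reference node to the tail of its edge all claim the link on the tail side. The other nodes of the path can be made to do the same, one at a time, working from the reference node towards the head. With the paths in these states, each piece may use exactly the edges that point towards it. A piece with one non-terminal node then has one available state or two adjacent ones. A triple of OR nodes may use any one or two of its incoming edges, and these choices are connected by single switches. So the fibre is non-empty and connected.

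If two legal orientations differ on an edge, neither of its pieces needs to use it. Let all nodes of its path other than the reference node claim the link leading away from the reference node. The reference node can then switch.
\end{proof}

\begin{lemma}\label{lem:parallel}
If two legal settings differ only at nodes of a single $\varphi$-colour, then switching these nodes one at a time is a path in $S$.
\end{lemma}

\begin{proof}
Each condition for legality concerns an edge or a triangle of $\Gamma$, so it involves at most one of these nodes.
\end{proof}

\subsection{Three Colours}\label{sec:three}

\begin{theorem}\label{thm:three}
There is a constant $b$ such that \textsc{Kempe Connectivity} with three colours is \PSPACE-complete on planar graphs of bandwidth at most $b$.
\end{theorem}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95,
 every node/.style={draw,circle,inner sep=1pt,minimum size=5mm,font=\scriptsize},
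 an/.style={rectangle,fill=gray!25}]
\begin{scope}
\node (u) at (-1,0) {$u$}; \node (v) at (1,0) {$u'$};
\node[an] (s) at (0,.9) {$s$}; \node[an] (t) at (0,-.9) {$t$};
\draw (u)--(s)--(v)--(t)--(u)--(v);
\end{scope}
\begin{scope}[xshift=3.7cm]
\node (u) at (-1.2,0) {$u$}; \node (x) at (-.3,.3) {$x$}; \node (v) at (1.1,0) {$u'$};
\node[an] (s) at (.5,.9) {$s$}; \node[an] (t) at (0,-.9) {$t$};
\draw (u)--(x)--(s)--(v)--(t)--(u) (v)--(x)--(t);
\end{scope}
\begin{scope}[xshift=7.4cm]
\node (u) at (-1,.4) {$u$}; \node (v) at (1,.4) {$u'$}; \node (z) at (0,-1) {$u''$};
\node[an] (s) at (0,1) {$s$}; \node[an] (t) at (1,-.6) {$t$}; \node[an] (r) at (-1,-.6) {$t'$};
\draw (u)--(s)--(v)--(t)--(z)--(r)--(u)--(v) (r)--(v)--(z);
\end{scope}
\begin{scope}[xshift=1.7cm,yshift=-3.6cm]
\node (w) at (0,0) {$w$}; \node (u) at (1,0) {$u_i$}; \node (x) at (2,0) {$x_i$};
\node (p) at (3,0) {$u_i'$}; \node (r) at (.1,1.1) {$u_{i-1}$}; \node (v) at (4.1,.7) {$v$};
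\node[an] (t) at (2,-.9) {$t_i$}; \node[an] (s) at (2.4,.9) {$s_i$};
\node[an] (g) at (1.3,1.7) {$t_{i-1}$}; \node[an] (h) at (3.4,1.7) {$h$};
\draw (w)--(u)--(x)--(p)--(v)--(h)--(g)--(r)--(w)
 (u)--(t)--(p) (t)--(x)--(s)--(p) (g)--(s)--(h);
\end{scope}
\end{tikzpicture}
\caption{Top: the three gadgets, with anchors drawn as squares. Bottom: the gadget of an OR node $p_i$, with the hub $w$ and the link quadrilateral $u_i'vhs_i$.}
\label{fig:gadgets}
\end{figure}

\begin{proof}
We construct a plane graph $G$ from $\Gamma$. Inside each triangle of OR nodes, put a vertex called a \emph{hub}, joined to the three nodes by \emph{spokes}. Every node now has two or three \emph{connections}, meaning links or spokes. Replace the node by a cycle with one \emph{port} for each connection and one \emph{anchor} in each angle between consecutive connections. The edges are attached as follows.
\begin{itemize}
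\item A spoke joins the hub to its port.
\item A non-link edge of $\Gamma$ joins the anchors of the angles in which it lies.
\item A link becomes two edges. One joins its two ports. The other, the \emph{bar}, joins the anchors next to these ports on one side, forming the \emph{link quadrilateral}. If the link borders a special face, the bar goes on that side. Otherwise the side is arbitrary.
\end{itemize}
No link borders two special faces, so the face on the side opposite the bar is always ordinary.

A state of a node $p$ prescribes colours for its cycle. The anchors get $\varphi(p)$. The port of a link $pq$ gets the colour outside $\{\varphi(p),\varphi(q)\}$ if $p$ claims the link, and gets $\varphi(q)$ otherwise. The spoke port of an OR node gets the same colour as its link port. Switching the state swaps the two colours other than $\varphi(p)$ at all ports. Whether two ports agree is therefore independent of the state. We complete the cycle to a \emph{gadget} as in Figure~\ref{fig:gadgets}:
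\begin{itemize}
\item If there are two ports and their colours differ, join them.
\item If there are two ports and their colours agree, subdivide one edge of the cycle by a vertex $x$, and join $x$ to the two remaining vertices. For a wire node, subdivide an edge that is on no link quadrilateral. For an OR node, subdivide the edge between the spoke port and the anchor on the bar.
\item For an AND node, the ports of $py$ and $py'$ differ, because $\varphi(y)\neq\varphi(y')$. One of these two also differs from the third port. Join it to the three vertices of the hexagon that are not yet its neighbours.
\end{itemize}
Each gadget is a fan, that is, a path together with a vertex adjacent to all of it. The anchors occupy alternate positions on the path. So in every 3-colouring the anchors of a gadget agree. If they have colour $\varphi(p)$, the gadget has exactly two colourings, and these are the ones prescribed by the two states.

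The graph $G$ is simple, plane and local to $\Gamma$. Every edge of $\Gamma$ is represented by an edge between anchors. By Lemma~\ref{lem:frame}(a), every 3-colouring of $G$ can be permuted so that the anchors follow $\varphi$. We then call it \emph{normal}.

\begin{claim}\label{cl:normal}
The normal colourings correspond bijectively to the legal settings.
\end{claim}

\begin{proof}
The two ports of a link have the same colour exactly when both ends claim it. At a hub, name the colours so that $\varphi(p_i)=i$, and hence $\varphi(y_i)=i+1$. The spoke port of $p_i$ has colour $i-1$ if $p_i$ is active and $i+1$ if not. The three spoke ports are never all equal. They are all different exactly when the nodes are all active or all inactive. In that case the hub cannot be coloured, and otherwise it has exactly one available colour.
\end{proof}

\begin{claim}\label{cl:classes}
Two normal colourings are Kempe equivalent if and only if their settings lie in the same component of $S$.
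\end{claim}

\begin{proof}
Switching one node swaps two colours $a,b$ in its gadget. The only other vertex that can change is an adjacent hub. Its colour is forced both before and after, so if it changes while the port goes from $a$ to $b$, then it goes from $b$ to $a$. The colourings are equivalent by (K1).

Conversely, change an $\{a,b\}$-chain of a normal colouring, and let $c$ be the third colour. The vertices of colour $c$ stay the same. So the result is normal, possibly after transposing $a$ and $b$. A gadget with $\varphi(p)\neq c$ contains a vertex of colour $c$, and therefore keeps its state. Lemma~\ref{lem:parallel} now applies.
\end{proof}

The Kempe classes of $G$ thus correspond to the components of $S$. The theorem follows from Lemma~\ref{lem:settings} and Theorem~\ref{thm:ncl}.
\end{proof}

\subsection{More Colours}

\begin{theorem}\label{thm:more}
For every $k\geq4$ there is a constant $b$ such that \textsc{Kempe Connectivity} with $k$ colours is \PSPACE-complete on graphs of bandwidth at most $b$.
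\end{theorem}

\begin{proof}
For each vertex $v$ of $G$, add a clique $Q_v$ on $k-3$ vertices, joined to all vertices of $G$ within distance $3$ of $v$. The new graph is local to $G$. Every vertex of $G$ lies on a triangle or is adjacent to one. So if $v$ and $v'$ are adjacent, then $Q_v$ and $Q_{v'}$ are joined to a common triangle. As $G$ is connected, in any $k$-colouring all the cliques use the same set $A$ of colours, and $G$ uses the other three. Conversely, every 3-colouring of $G$ extends.

Kempe changes with both colours in $A$ act on single cliques, and connect all extensions of a colouring of $G$. Those with both colours outside $A$ are the Kempe changes of $G$. If $a\notin A$ and $d\in A$, then every $\{a,d\}$-chain meets some clique. Changing the chain alters the colour set of that clique, and hence of all cliques. So the chain contains every vertex of colour $d$ or $a$, and the change is a global transposition. The Kempe classes therefore correspond to those of the 3-colourings of $G$.
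\end{proof}

\section{Four-Colourings of Planar Graphs}

We now put a vertex of a fourth colour in every face of $G$. Kempe changes can carry this colour into $G$. We show that, up to a permutation of the colours, it reaches only certain anchors, where it does no harm.

\begin{theorem}\label{thm:four}
There is a constant $b$ such that \textsc{Kempe Reachability} with four colours is \PSPACE-complete on plane triangulations of bandwidth at most $b$.
\end{theorem}

\begin{proof}
Let $G$ be as in Section~\ref{sec:three}. Its faces are the triangles inside gadgets, the link quadrilaterals, three hexagons around each hub, and one face for each face of $\Gamma$ that contains no hub. A face of the last kind arises by replacing each node on the boundary by a path through one of its anchors. We call it ordinary if the face of $\Gamma$ is ordinary. All faces of $G$ are bounded by cycles of bounded length.

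Let $T$ be obtained by putting a \emph{centre} in every face, adjacent to the whole boundary. Then $T$ is a simple triangulation, and it is local to $G$. A legal setting $\sigma$ gives a 4-colouring $\alpha_\sigma$ of $T$, by extending its normal colouring with colour $4$ on the centres. By Lemma~\ref{lem:settings} and Theorem~\ref{thm:ncl}, it suffices to show that $\alpha_\sigma$ and $\alpha_\tau$ are equivalent if and only if $\sigma$ and $\tau$ lie in the same component of $S$. The ``if'' direction follows from Claim~\ref{cl:classes}.

For the converse, we call two kinds of anchor \emph{soft}: the anchor of an AND node between $py$ and $py'$, and the anchor of an OR node on its bar. All other vertices of $G$ are \emph{hard}. By construction, no two soft anchors are adjacent and none lies on an ordinary face. Within its gadget, a soft anchor has two neighbours, which are adjacent to each other. Deleting it leaves a fan that contains a hard anchor.

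A 4-colouring of $T$ is \emph{regular} if no hard vertex has colour $4$ and all hard anchors follow $\varphi$. Each $\alpha_\sigma$ is regular. Fix any regular colouring. The hard part of each gadget determines a state, and the resulting setting is legal, as in Claim~\ref{cl:normal}. A soft anchor of $p$ has colour $\varphi(p)$ or $4$. By Lemma~\ref{lem:frame}(b), every ordinary face has hard anchors of all three colours, so its centre has colour $4$.

\begin{claim}\label{cl:link}
Let $pq$ be a link with $\varphi(p)=c$ and $\varphi(q)=d$. Let $uvhs$ be its quadrilateral, where the port $u$ and anchor $s$ belong to $p$, and the port $v$ and anchor $h$ belong to $q$.
\begin{enumerate}
\item If $p$ claims the link, then $s$ and $v$ have colour $c$ and have a common neighbour of colour $4$.
\item If $s$ has colour $4$, then $u$ and $h$ have colour $d$ and have a common neighbour of colour $c$.
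\end{enumerate}
\end{claim}

\begin{proof}
Let $\{c,d,e\}=\{1,2,3\}$, and let $f$ be the centre of the quadrilateral.

In (a), $u$ has colour $e$ and $v$ has colour $c$. If $h$ has colour $d$, then $f$ has colour $4$ and is the common neighbour. Otherwise $h$ has colour $4$ and is the common neighbour. In both cases $s$ is adjacent to a vertex of colour $4$, so it has colour $c$.

In (b), $p$ does not claim the link, by (a). So $u$ has colour $d$. The anchor $h$ is adjacent to $s$, so it has colour $d$ too. The vertices $v$ and $f$ are adjacent to each other and to both $u$ and $h$. Neither has colour $4$, since $v$ is hard and $f$ is adjacent to $s$. Hence one of them has colour $c$.
\end{proof}

At a hub $w$ we use the notation of Figure~\ref{fig:gadgets}, naming the colours $1,2,3$ so that $\varphi(p_i)=i$ and calculating with them modulo $3$. The gadget of $p_i$ has spoke port $u_i$, subdividing vertex $x_i$, soft anchor $s_i$ and hard anchor $t_i$. Let $f_i$ be the centre of the hexagon
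\[w,\ u_i,\ x_i,\ s_i,\ t_{i-1},\ u_{i-1}.\]
The colours of $(u_i,x_i)$ are $(i-1,i+1)$ if $p_i$ is active, and $(i+1,i-1)$ if not. So $f_i$, like $s_i$, has colour $i$ or $4$. These two vertices are adjacent, and therefore take one of these colours each. If $p_i$ is active, then $s_i$ has colour $i$ and $f_i$ has colour $4$, by Claim~\ref{cl:link}(a).

\begin{claim}\label{cl:ab}
For distinct $a,b\in\{1,2,3\}$, all hard anchors of colour $a$ or $b$ lie in one $\{a,b\}$-chain.
\end{claim}

\begin{proof}
By (K3), the hard vertices of colour $a$ or $b$ in any one gadget lie in a single chain. Also by (K3), the nodes of $\Gamma$ with colour $a$ or $b$ induce a connected subgraph. So it suffices to take an edge $pq$ of $\Gamma$ with these colours and connect the hard parts of its two gadgets.

Let $sh$ be the corresponding edge between anchors, where $s$ belongs to $p$ and, by symmetry, $h$ is hard. If $s$ is hard, we are done. If $s$ is soft and has colour $\varphi(p)$, then it is adjacent to $h$ and to a hard vertex of colour $\varphi(q)$ in its own gadget. Suppose that $s$ has colour $4$. If $sh$ is a bar, apply Claim~\ref{cl:link}(b). Otherwise $sh$ is an edge $s_it_{i-1}$ at a hub. Then $p_i$ is inactive, and the path $x_if_it_{i-1}$ has colours $i-1,i,i-1$.
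\end{proof}

\begin{claim}\label{cl:c4}
For each $c\in\{1,2,3\}$, all hard vertices of colour $c$ lie in one $\{c,4\}$-chain.
\end{claim}

\begin{proof}
Let $p$ be a node of colour $c$ that claims a link. By Claim~\ref{cl:link}(a), its anchor on the bar lies in the same $\{c,4\}$-chain as the opposite port $v$. The ordinary face on the other side of the link contains $v$ and the anchor of $p$ on that side. Its centre has colour $4$. So the two anchors of $p$ that flank a claimed link lie in one chain.

It follows that all hard anchors of $p$ lie in one chain. A wire node always claims a link, which is flanked by both its anchors. An AND node either claims $pz$, which is flanked by its two hard anchors, or claims $py$ and $py'$, which connects its soft anchor to each hard one. An OR node has only one hard anchor.

Each special face is a triangle, and so is a leaf of the incidence graph in Lemma~\ref{lem:frame}(b). That graph stays connected when the special faces are deleted. Hence one chain $P_c$ contains all hard anchors of colour $c$ and the centres of all ordinary faces.

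Call a vertex \emph{good} if it has a colour $c\in\{1,2,3\}$ and lies in $P_c$. Every link port, and the subdividing vertex of every wire node that has one, lies on an ordinary face and so is good. By the first paragraph, $s_i$ is good whenever $p_i$ is active. It remains to treat the vertices $u_i$, $w$ and $x_i$ at each hub, which we do in the following order.
\begin{itemize}
\item \emph{The port $u_i$, with $p_i$ active.} The path $u_if_it_{i-1}$ has colours $i-1,4,i-1$.
\item \emph{The port $u_i$, with $p_i$ inactive.} Its colour is $i+1$. If $p_{i+1}$ is active, use the path $u_if_{i+1}s_{i+1}$. Otherwise $p_{i-1}$ is active. Then $u_{i-1}$ has colour $i+1$ and $u_{i+1}$ has colour $i-1$, so $w$ has colour $i$. Thus $f_i$ has colour $4$, and we use $u_if_iu_{i-1}$.
\item \emph{The hub $w$, of colour $i$.} If $p_i$ is active, use $wf_is_i$. Otherwise $u_i$ has colour $i+1$, so its neighbour $f_{i+1}$ has colour $4$, and we use $wf_{i+1}t_i$.
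\item \emph{The vertex $x_i$, with $p_i$ inactive.} Both $x_i$ and $t_{i-1}$ have colour $i-1$. Both are adjacent to $s_i$ and $f_i$, one of which has colour $4$.
\item \emph{The vertex $x_i$, with $p_i$ active.} Its colour is $i+1$, and $f_i$ has colour $4$. The adjacent vertices $w$ and $u_{i-1}$ both avoid colour $i-1$, as they are adjacent to $u_i$ and $t_{i-1}$, respectively. So one of them has colour $i+1$. That vertex is good and is adjacent to $f_i$.
\end{itemize}
In every case we reach a good vertex within the chain in question.
\end{proof}

For each of the six pairs of colours, call the chain given by Claim~\ref{cl:ab} or Claim~\ref{cl:c4} \emph{principal}. By (K2), any Kempe change is, up to a transposition of colours, a change of some non-principal chains for one pair.

If the pair is $\{c,4\}$, these chains contain no hard vertex. The new colouring is regular and has the same setting. If the pair is $\{a,b\}\subseteq\{1,2,3\}$, the chains contain no hard anchor and no vertex receives colour $4$, so again the new colouring is regular. The vertices of the third colour $c$ stay the same, so only nodes with $\varphi(p)=c$ can switch. By Lemma~\ref{lem:parallel}, the new setting lies in the same component of $S$.

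By induction, every colouring equivalent to $\alpha_\sigma$ is a permutation of a regular colouring whose setting lies in the component of $\sigma$. For $\alpha_\tau$ this permutation must be the identity, since the hard anchors carry all of the colours $1,2,3$. Hence $\tau$ lies in the component of $\sigma$.
\end{proof}

\section{Applications}

A Kempe change of an edge colouring is a Kempe change in the line graph. Hoang \cite{hoang} proved reachability for such changes \PSPACE-complete on $k$-regular graphs. For three colours, Theorem~\ref{thm:four} adds planarity and bounded bandwidth. The proof uses Tait's correspondence, whose compatibility with Kempe changes is classical \cite{fisk,mohar}.

\begin{theorem}
Deciding whether two 3-edge-colourings are Kempe equivalent is \PSPACE-complete on 3-connected cubic planar graphs of bounded bandwidth.
\end{theorem}

\begin{proof}
The dual $T^*$ of $T$ is cubic, 3-connected and local to $T$. Identify the four colours with $\mathbb Z_2\times\mathbb Z_2$, and give each edge the sum of the colours of its ends. This yields a 3-edge-colouring of $T^*$, which determines the vertex colouring up to a translation.

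Changing an $\{a,a+g\}$-chain of $T$ adds $g$ to the edges leaving the chain. None of them has colour $g$, so the two edge colourings are equivalent by (K1). Conversely, a Kempe change of $T^*$ acts on a cycle that avoids some colour $g$, and adds $g$ to the vertices of $T$ on one side of it. No edge of colour $g$ crosses this cycle. So for each of the two pairs $\{a,a+g\}$, the vertices with these colours on that side form a union of chains, and the two vertex colourings are equivalent.
\end{proof}

The reduction also gives an unconditional lower bound on the number of changes.

\begin{theorem}
There are arbitrarily large $N$-vertex plane triangulations of bounded bandwidth with two equivalent 4-colourings that are $2^{\Omega(N)}$ Kempe changes apart.
\end{theorem}

\begin{proof}
Apply the construction to a machine $M$ that counts to $2^n$ and accepts. Then $N=O(n)$. The number of steps needed to reach the cycle through $C_1$ changes by at most one along an edge of $D$, so $C_0$ and $C_1$ are at distance at least $2^n$. Since $S$ contracts onto $D$, the corresponding settings are at least as far apart. By the proof of Theorem~\ref{thm:four}, one Kempe change amounts to at most $N$ steps in $S$. So at least $2^n/N$ changes are needed.
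\end{proof}

\section{Conclusions}

We have shown that \textsc{Kempe Connectivity} is \PSPACE-complete for every $k\geq3$, and that \textsc{Kempe Reachability} is \PSPACE-complete for 4-colourings of planar graphs. With earlier work, the second result shows that planar \textsc{Kempe Reachability} is hard for $k=3$ and $k=4$ and trivial for every other $k$.

One entry of Table~\ref{tab:results} remains open, namely \textsc{Kempe Connectivity} for 4-colourings of planar graphs. Our proof controls the Kempe classes of $T$ that contain a regular colouring, but says nothing about the other classes.

We have not tried to optimize the bandwidth, which depends on the machine $M$. It would be interesting to find the smallest bandwidth or treewidth at which either problem becomes hard.

\end{document}
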